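\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The critical contact model on a general space:\\
invariant measures exist if and only if\\ the ancestral walk is transient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We consider the critical contact model with a symmetric birth kernel and state dependent mortality on a locally compact space. Examples are the quasispecies model in an inhomogeneous medium and the critical branching random walk on any connected locally finite graph. We prove that a nontrivial invariant measure exists if and only if the random walk of ancestors is transient. We assume no homogeneity of the space, no heat kernel bounds, and no moment condition on the invariant measure. For the Poisson initial state, the probability that a given region is occupied at time $t$ lies, up to constants, between $1/R(t)$ and $\log^2 (2+R(t))/R(t)$, where $R(t)$ is the truncated Green function. Both bounds are attained.
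\end{abstract}

\section{Introduction}

The subject of this paper is the contact model on a general space $M$. Particles do not move, they die independently, and a particle at $y$ produces offspring at $x$ with the rate $a(x,y)$. A point of $M$ may record both the location and the genome of an individual, so that the rates describe dispersal, mutation and selection. In the critical regime births and deaths balance, and each single family dies out. The basic question is whether an infinite population can nevertheless be in equilibrium.

Invariant measures were constructed in \cite{KKP} for $M=\mathbb R^d$, $d\ge3$, and by Kondratiev, Pirogov and Zhizhina \cite{KPZ} for the quasispecies model on $\mathbb R^d\times S$, $d\ge3$, with a compact space of marks $S$. Heavy tailed kernels in dimensions $1$ and $2$ were treated in \cite{KKPZ}. Pirogov and Zhizhina \cite{PZ1,PZ2} then passed to graphs, manifolds and general spaces. They obtained a sufficient condition: the expected time that two independent ancestral walks spend in contact should be bounded uniformly in the starting points, with uniform convergence of the time integral. These works use the hierarchy of equations for correlation functions. When the pair correlation function diverges, the hierarchy does not decide whether the population dies out or has an equilibrium with infinite moments.

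The same question has a long history in the theory of branching processes. For translation invariant motions, the dichotomy between persistence and local extinction of a Poisson population is classical \cite{D,K,MKM,GW}. On general spaces there is a criterion for persistence in terms of the local finiteness of Kallenberg's backward tree \cite{LMW}, but this tree has to be analysed in each case. Excluding \emph{all} invariant measures is a further problem. For instance, supercritical branching Brownian motion with the critical drift has invariant measures \cite{CGS}, although the Poisson population with invariant intensity dies out locally \cite{Kab}. Bramson, Cox and Greven \cite{BCG1} proved that critical branching Brownian motion in dimensions $1$ and $2$ has no nontrivial invariant measure; for high dimensions see \cite{BCG2,Ra}. Their arguments use the structure of Euclidean space.

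We solve the existence problem for symmetric kernels on a general space, under the critical regime condition of \cite{PZ2}. A nontrivial invariant measure exists exactly when one ancestral walk is transient (Theorem 1). The main part of this statement is that recurrence excludes every nontrivial invariant measure, including those of infinite density. We also find the optimal general bounds on the rate of extinction in terms of the Green function (Theorem 2). To our knowledge, even the local extinction of a Poisson population on every recurrent graph has not been proved before.

The proofs use two inequalities in place of heat kernel estimates. The first bounds the Dirichlet energy of the time integral of an occupation probability by the mass lost through branching. It may be viewed as a large scale form of the connection between quadratic absorption and Newtonian capacity in $\mathbb R^d$, see \cite{BP,LG}. The second comes from a logarithmic functional of the kind introduced by Nash \cite{Na}. It shows that in a recurrent equilibrium the ancestral lines of the particles in a fixed region would merge, with probability bounded below, in each of infinitely many disjoint time intervals. This is impossible for finitely many particles.

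\section{Main results.}

\subsection{The model}

Let $M$ be a locally compact separable metric space with a Radon measure $dx$ of full support. We write $|B|$ for the measure of $B$, $\ip{\varphi}{\psi}=\int\varphi\psi\,dx$, and $\|\cdot\|$ for the norm in $L^2(M,dx)$. Let $\Gamma$ be the space of locally finite counting measures on $M$ with the vague topology. The model has the formal generator
\begin{equation}\label{gen}
(LF)(\gamma)=\sum_{x\in\gamma}m(x)\big(F(\gamma\setminus x)-F(\gamma)\big)
+\int_M\sum_{y\in\gamma}a(x,y)\big(F(\gamma\cup x)-F(\gamma)\big)\,dx .
\end{equation}
Put $(A\varphi)(x)=\int a(x,y)\varphi(y)\,dy$. We assume the following throughout.
\begin{itemize}
\item[(A1)] The kernel $a\ge0$ is bounded, lower semicontinuous and symmetric. Any two points $x,y$ are joined by a chain $x=x_0,\dots,x_n=y$, $n\ge1$, with $a(x_{i-1},x_i)>0$.
\item[(A2)] The mortality $m$ is measurable, and $0<m_-\le m\le m_+<\infty$.
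\item[(A3)] (Critical regime.) There is a measurable function $q$ such that $Aq=mq$ and $0<q_-\le q\le q_+<\infty$.
\end{itemize}
For the model of \cite{KPZ} with an even dispersal kernel and a symmetric mutation kernel, $q$ is the Krein--Rutman eigenfunction.

The total birth rate $A1$ is bounded, so the family of one particle is finite at all times. We define $\gamma_t$ as the sum of the independent families of the particles of $\gamma_0$. A probability measure $\mu$ on $\Gamma$ is \emph{invariant} if $\gamma_t$ has the law $\mu$ for all $t$ whenever $\gamma_0$ has this law. The trivial invariant measure $\delta_\emptyset$ is concentrated on the empty configuration.

The mean density evolves by the semigroup $P_t=e^{-tH}$, where $H=m-A$. The operator $H$ is bounded on bounded functions, on $L^1$ and on $L^2$. It is symmetric and nonnegative, since
\begin{equation}\label{form}
\ip{q\varphi}{H(q\psi)}=\frac12\iint a(x,y)q(x)q(y)\big(\varphi(x)-\varphi(y)\big)\big(\psi(x)-\psi(y)\big)\,dx\,dy .
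\end{equation}
We have $P_tq=q$, and $P_t\ge e^{-m_+t}e^{tA}$ on nonnegative functions. The kernel of $e^A-1$ is lower semicontinuous and strictly positive by (A1). Hence for each relatively compact $K$ there is $c_K>0$ such that
\begin{equation}\label{minor}
(P_1\varphi)(x)\ge c_K\int_K\varphi\,dy,\qquad x\in K,\quad\varphi\ge0 .
\end{equation}

The \emph{ancestral walk} $X_t$ jumps from $x$ to $dy$ with the rate $a(x,y)q(y)\,dy/q(x)$. Its semigroup is $\varphi\mapsto q^{-1}P_t(q\varphi)$. For a nonempty open relatively compact set $B$ put
$$
g=\frac{\one_B}{|B|},\qquad R(t)=\int_0^t\ip{g}{P_sg}\,ds .
$$
Up to constant factors, $R(t)$ is the mean time spent in $B$ before time $t$ by the walk started uniformly in $B$. The walk is \emph{transient} if $R(\infty)<\infty$ and \emph{recurrent} otherwise. By (\ref{minor}) this does not depend on $B$.

\subsection{Invariant measures}

{\bf Theorem 1.} {\it I. Let the ancestral walk be transient. For each $\varrho>0$ the process started from the Poisson measure with intensity $\varrho\,q(x)dx$ converges in law to an invariant measure $\mu^\varrho$, whose first correlation function is $\varrho\,q$.

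II. Let the ancestral walk be recurrent. Then $\delta_\emptyset$ is the only invariant probability measure on $\Gamma$.}

\medskip

On a graph, give each vertex $x$ the measure $\deg x$, and take $m=q=1$ and $a(x,y)=(\deg x\,\deg y)^{-1}$ for adjacent $x,y$. This gives the following special case.

\medskip

{\bf Corollary.} {\it On an infinite connected locally finite graph, let each particle die with rate $1$ and give birth with rate $1$ at a uniformly chosen neighbouring vertex. This process has a nontrivial invariant measure if and only if the simple random walk on the graph is transient.}

\subsection{The rate of extinction}

{\bf Theorem 2.} {\it I. For the process started from the Poisson measure with intensity $\varrho\,q(x)dx$, $\varrho>0$, there are positive constants $c,C$ such that
\begin{equation}\label{rate}
\frac{c}{R(t)}\ \le\ \PP\big(\gamma_t(B)>0\big)\ \le\ C\,\frac{\log^2(2+R(t))}{R(t)},\qquad t\ge1 .
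\end{equation}
The upper bound holds for every initial law with a bounded first correlation function.

II. There is a recurrent model on a countable space, with $m=q=1$, for which the upper bound in (\ref{rate}) is attained up to a constant factor along a sequence of times tending to infinity.}

\medskip

The lower bound is attained already when $M$ is a single point.

Theorem 1.I is proved in Section 3 and Theorem 2.I in Section 4. The latter is used in Section 5 to prove Theorem 1.II. The example for Theorem 2.II is in Section 6. The letters $c,C$ denote positive constants which depend only on the model, on $B$ and on $\varrho$, and which may change from line to line.

\section{The proof of Theorem 1. The transient case.}

For an integrable function $f$ with $0\le f\le1$ put
$$
u_t(x)=u^f_t(x)=1-\E_x\prod_{y\in\gamma_t}(1-f(y)),\qquad \Lambda(t)=\Lambda_f(t)=\ip{q}{u_t},
$$
where $\E_x$ refers to the family of one particle at $x$. The backward Kolmogorov equation is
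\begin{equation}\label{u}
\partial_tu=-mu+(1-u)Au=-Hu-u\,Au,\qquad u_0=f .
\end{equation}
It holds in the space of bounded integrable functions. In particular,
\begin{equation}\label{sub}
0\le u_{t+r}\le P_ru_t,\qquad \Lambda'(t)=-\ip{qu_t}{Au_t}\le0 .
\end{equation}
For the Poisson initial measure with intensity $\varrho\,q\,dx$ we have
\begin{equation}\label{pois}
\E\prod_{y\in\gamma_t}(1-f(y))=e^{-\varrho\Lambda_f(t)} .
\end{equation}

{\bf Lemma 1.} {\it We have $u_t\le C/(1+t)$, and
\begin{equation}\label{L2}
\int_s^\infty\|u_t\|^2dt\le C\Lambda(s),\qquad
\Lambda(0)-\Lambda(t)\le C\int_0^t\|P_sf\|^2ds .
\end{equation}
If $z_t\ge0$ is bounded and $\partial_tz\ge-Hz-z\,Au$, then}
\begin{equation}\label{super}
z_{t+r}\ge\Big(\frac{1+t}{1+t+r}\Big)^{C}P_rz_t .
\end{equation}

{\bf Proof.} The function $\bar u_t=q/(q_-(1+m_-t))$ satisfies $\partial_t\bar u\ge-H\bar u-\bar uA\bar u$ and $\bar u_0\ge1$. Therefore
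$$
\partial_t(\bar u-u)\ge-(m+A\bar u)(\bar u-u)+(1-u)A(\bar u-u).
$$
The operator $(1-u)A$ preserves positivity, so $u\le\bar u$. It follows that $Au_t\le C/(1+t)$, and (\ref{super}) is a consequence of Duhamel's formula for $(1+t)^Cz_t$.

Next, $m_-\|u\|^2\le\ip{u}{Au}+\ip{u}{Hu}$. Here $\ip{u}{Au}\le-\Lambda'/q_-$ by (\ref{sub}), and $\ip{u}{Hu}\le-\frac12\partial_t\|u\|^2$ by (\ref{u}). We integrate and use $\|u_s\|^2\le\Lambda(s)/q_-$ to get the first bound in (\ref{L2}). The second follows from (\ref{sub}), because $A$ is bounded on $L^2$. $\Box$

\medskip

We now prove Theorem 1.I. Let $\ell(f)=\lim_{t\to\infty}\Lambda_f(t)$. The mean measure of $\gamma_t$ is $\varrho\,q\,dx$ for all $t$, so the laws of $\gamma_t$ are tight. By (\ref{pois}) they converge to a measure $\mu^\varrho$. Its mean measure is at most $\varrho\,q\,dx$, and
\begin{equation}\label{lim}
\int_\Gamma\prod_{y\in\gamma}(1-f(y))\,\mu^\varrho(d\gamma)=e^{-\varrho\ell(f)}
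\end{equation}
for continuous compactly supported $f$ with $0\le f<1$. Both sides are continuous in $f$ with respect to the $L^1$ norm. For the right side this follows from $|u^f_t-u^{f'}_t|\le P_t|f-f'|$. Thus (\ref{lim}) holds for all integrable $f$ with $0\le f\le1$. Since $\ell(u^f_t)=\ell(f)$, the measure $\mu^\varrho$ is invariant.

For a compact $K$, transience gives $\int_0^\infty\|P_s\one_K\|^2ds<\infty$. By (\ref{L2}),
$$
\ell(\varepsilon\one_K)=\varepsilon\ip{q}{\one_K}+O(\varepsilon^2).
$$
Letting $\varepsilon\to0$ in (\ref{lim}) we find that the mean of $\gamma(K)$ under $\mu^\varrho$ is $\varrho\ip{q}{\one_K}$. This proves Theorem 1.I.

\section{The proof of Theorem 2. The Cauchy problem.}

From now on $f=\one_B$, so that $u_t(x)=\PP_x(\gamma_t(B)>0)$. For the Poisson initial measure $\PP(\gamma_t(B)>0)=1-e^{-\varrho\Lambda(t)}$. For an initial law with first correlation function at most $\varrho\,q$, this probability is at most $\varrho\Lambda(t)$. So it is enough to prove the bounds (\ref{rate}) for $\Lambda(t)$.

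The function $s\mapsto\ip{g}{P_sg}$ is nonincreasing. Hence by (\ref{L2}), for $0<\varepsilon\le1$,
$$
\Lambda(t)\ge\Lambda_{\varepsilon\one_B}(t)\ge c\varepsilon-C\varepsilon^2R(t).
$$
Taking $\varepsilon$ to be a small multiple of $1/R(t)$ gives the lower bound.

For the upper bound let $t\ge1$, $\theta=1/t$ and $G=(\theta+H)^{-1}$. The same monotonicity gives
\begin{equation}\label{res}
e^{-1}R(t)\le\ip{g}{Gg}\le2R(t).
\end{equation}

{\bf Lemma 2.} {\it For all $s\ge0$,}
\begin{equation}\label{energy}
\int_0^\infty e^{-r/t}\ip{g}{u_{s+r}}\,dr\le C\sqrt{R(t)\Lambda(s)} .
\end{equation}

{\bf Proof.} Put $v_r=e^{-\theta r}u_{s+r}$ and $F=\int_0^\infty v_r\,dr$. By (\ref{u}), $(\theta+H)v_r\le-\partial_rv_r$. Using the symmetry of $H$, then $v_r\ge0$, and then (\ref{L2}), we obtain
$$
\ip{F}{(\theta+H)F}=2\int_0^\infty\!dr\int_r^\infty\ip{v_r}{(\theta+H)v_{r'}}\,dr'
\le2\int_0^\infty\|v_r\|^2dr\le C\Lambda(s).
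$$
It remains to apply (\ref{res}) and the Cauchy--Schwarz inequality
$\ip{g}{F}^2\le\ip{g}{Gg}\ip{F}{(\theta+H)F}$. $\Box$

\medskip

Put $V(t)=1+\int_0^t\ip{g}{u_r}\,dr$.

\medskip

{\bf Lemma 3.} {\it For all $t\ge1$ we have $R(t)\Lambda(t)\le CV(t)$.}

\medskip

{\bf Proof.} We use the following maximum principle: if $\varphi$ is bounded, $\varphi\le0$ on $B$, and $(\theta+H)\varphi\le0$ outside $B$, then $\varphi\le0$. Indeed, suppose that $\sigma=\sup\varphi/q>0$. Outside $B$ we have $(\theta+m)\varphi\le A\varphi\le\sigma mq$. Thus $\sigma\le\sigma m_+/(\theta+m_+)$, which is impossible.

The function $U=\int_0^\infty e^{-\theta r}u_r\,dr$ satisfies $(\theta+H)U\le\one_B$. Let $\lambda=\sup_BU/q$. By the maximum principle $U\le\lambda q$ on $M$. By (\ref{sub}) and (\ref{minor}), on $B$ we have
$$
U\le1+P_1U=1+\lambda q-P_1(\lambda q-U)\le1+\lambda q-c_B\int_B(\lambda q-U)\,dy .
$$
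Since $\inf_B(\lambda q-U)=0$, the last integral is at most $1/c_B$. Hence
$$
\lambda\le C(1+\ip{g}{U}).
$$

By (\ref{minor}) and (\ref{res}), $Gg\ge e^{-1}P_1Gg\ge cR(t)$ on $B$. Therefore $U\le C\lambda\,Gg/R(t)$ on $B$, and by the maximum principle this holds on $M$. We integrate it against $\theta q$. As $\theta\ip{q}{Gg}=\ip{q}{g}$ and $\theta\ip{q}{U}\ge(1-e^{-1})\Lambda(t)$, we get
$$
R(t)\Lambda(t)\le C(1+\ip{g}{U})\le CV(t)+C\sqrt{R(t)\Lambda(t)} .
$$
The last step uses (\ref{energy}) with $s=t$. Since $V\ge1$, the lemma follows. $\Box$

\medskip

Now let $1\le s\le t$ and $R(t)\le2R(s)$. Lemmas 2 and 3 give
$$
V(t)-V(s)\le C\sqrt{R(s)\Lambda(s)}\le C\sqrt{V(s)},
$$
so that $\sqrt{V(t)}\le\sqrt{V(s)}+C$. The function $R$ is continuous and increasing. Summing over its successive doublings, we obtain $V(t)\le C\log^2(2+R(t))$. Together with Lemma 3 this proves Theorem 2.I.

\section{The proof of Theorem 1. Stationary problem in the recurrent case.}

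In this section $R(\infty)=\infty$. By (A1) we can choose nonempty open relatively compact sets $B,B'$ and $a_0>0$ such that
\begin{equation}\label{split}
a(x,y)\ge a_0\one_B(x)\one_{B'}(y).
\end{equation}
We keep the notation $u_t$, $\Lambda(t)$ for $f=\one_B$. By Section 4, $\Lambda(t)\to0$.

A particle alive at time $t$ has exactly one ancestor at each time $r\in[0,t]$. This is the most recent member of the chain (particle, parent, grandparent, \dots) that is already born at time $r$. For $0\le s\le t$ let $Z_t(s)$ be the number of distinct ancestors at time $t-s$ of the particles which are in $B$ at time $t$. The function $s\mapsto Z_t(s)$ is nonincreasing, and $Z_t(0)=\gamma_t(B)$.

Fix $s\ge1$ and $\varepsilon\in(0,1)$. {\bf The constants $c,C,C_0,C_1,C_2$ below do not depend on $s$ or $\varepsilon$.} For $t\ge s$ put
$$
Y_t(x)=\PP_x(Z_t(s)\ge2)+\varepsilon\,\PP_x(Z_t(s)=1),\qquad W_t=u_t-Y_t .
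$$
Then $\varepsilon u\le Y\le u$, and
\begin{align}
\partial_tY&=-HY-Y\,AY+W\,AW,\label{Y}\\
\partial_tW&=-(m+Au)W+(1-u)AW.\label{W}
\end{align}
To check this, let $Y^0_t(x)=\PP_x(Z_t(s)\ge2)$ and $W^0=u-Y^0$. A sum of two counts is at least $2$ if one of them is at least $2$ or both equal $1$. So the backward equation for $Y^0$ is (\ref{Y}) with $Y^0,W^0$ in place of $Y,W$. Substituting $Y=(1-\varepsilon)Y^0+\varepsilon u$ and $W=(1-\varepsilon)W^0$ gives (\ref{Y}). Subtracting (\ref{Y}) from (\ref{u}) gives (\ref{W}).

The next lemma shows that $Y$ carries a fixed fraction of $u$ on average, and that this fraction is spread regularly in time. Put
$$
p_t=P_tg,\qquad h(t)=\ip{p_t}{u_t},\qquad j(t)=\ip{p_t}{Y_t},\qquad J(T)=\int_s^Tj(t)\,dt .
$$

{\bf Lemma 4.} {\it We have $J(T)\to\infty$ as $T\to\infty$. There is $C_0\ge1$ such that for all $T$ large enough, depending on $s$ and $\varepsilon$,}
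\begin{equation}\label{two}
\int_0^Th(t)\,dt\le C_0J(T),\qquad\int_s^Tt\,|j'(t)|\,dt\le C_0J(T).
\end{equation}

{\bf Proof.} 1) {\it A logarithmic functional.} For $t\ge1$ we have $p_t>0$ by (\ref{minor}), and
$(1+t)^{-C}|B|p_t\le u_t\le|B|p_t$ by (\ref{sub}) and (\ref{super}). Thus $\varphi_t=Y_t/p_t$ is bounded above and away from zero on $[s,T]\times M$ for each $T$. Define
$$
{\cal E}(t)=\ip{qp_t}{\log\varphi_t}.
$$
The time derivative of $p\log\varphi$ is bounded on $[s,T]$ by a multiple of $p+Ap$, so we may differentiate under the integral. From (\ref{Y}) and $\ip{q}{Hp}=0$ we get
$$
{\cal E}'=-\ip{q\log\varphi}{Hp}-\ip{q/\varphi}{HY}-\ip{qp}{AY}+\ip{qp}{W\,AW/Y}.
$$
By (A3) and symmetry, $m(y)q(y)=\int a(x,y)q(x)\,dx$. Hence the first two terms add up to
$$
I=\iint a(x,y)\,q(x)\,p(y)\,\vartheta\Big(\frac{\varphi(y)}{\varphi(x)}\Big)dx\,dy,
\qquad\vartheta(r)=r-1-\log r\ge0 .
$$
Denote the last term by $D=\ip{qp}{W\,AW/Y}\ge0$. Next,
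\begin{equation}\label{jprime}
j'=-2\ip{p}{HY}-\ip{p}{Y\,AY}+\ip{p}{W\,AW}.
\end{equation}
Since $Y\le1$, this gives $\ip{p}{AY}\le j'+2m_+j$. Also $0\le j\le h\le C$. Consequently
$$
0\le\int_s^T(I+D)\,dt\le{\cal E}(T)-{\cal E}(s)+CJ(T)+C .
$$
By Jensen's inequality, ${\cal E}(T)\le\ip{q}{g}\log\big(\Lambda(T)/\ip{q}{g}\big)$, and this tends to $-\infty$. So $J(T)\to\infty$, and for large $T$
\begin{equation}\label{ID}
\int_s^T(I+D)\,dt\le CJ(T).
\end{equation}

2) {\it The first bound in (\ref{two}).} Let $t\ge s+1$. By (\ref{W}), $\partial_tW\ge-CW$, so $W_r\le CW_t$ for $r\in[t-1,t]$. Using (\ref{W}) again,
$$
W_t\le e^{-m_-}W_{t-1}+\int_{t-1}^tAW_r\,dr\le e^{-m_-}u_{t-1}+C\,AW_t .
$$
At points where $W_t\ge Y_t$ we have $AW_t\le W_t\,AW_t/Y_t$. At the other points $u_t\le2Y_t$. So everywhere
$$
u_t\le2Y_t+e^{-m_-}u_{t-1}+C\,W_t\,AW_t/Y_t .
$$
By (\ref{super}), as $t\to\infty$,
$$
\ip{p_t}{u_{t-1}}=\ip{p_{t-1/2}}{P_{1/2}u_{t-1}}\le(1+o(1))\,h(t-\tfrac12).
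$$
Thus for all large $t$
$$
h(t)\le2j(t)+e^{-m_-/2}h(t-\tfrac12)+CD(t).
$$
We integrate, move the term with $h$ to the left, and apply (\ref{ID}). The contribution of an initial time interval is absorbed because $J(T)\to\infty$. This proves the first bound.

3) {\it The second bound in (\ref{two}).} Put $\pi=p/q$ and $z=Y/q$, so that $\varphi=z/\pi$. By (\ref{form}),
$$
-2\ip{p}{HY}=\iint a(x,y)q(x)q(y)\big(\pi(y)-\pi(x)\big)\big(z(x)-z(y)\big)\,dx\,dy .
$$
Up to exchanging $x$ and $y$, the integrand is positive only if $\pi(x)<\pi(y)$ and $z(y)<z(x)$. In this case $r=\varphi(y)/\varphi(x)$ is smaller than both $\pi(x)/\pi(y)$ and $z(y)/z(x)$. Since $(1-r)^2\le2\vartheta(r)$ for $0<r\le1$, we have
$$
\big(\pi(y)-\pi(x)\big)\big(z(x)-z(y)\big)\le\pi(y)z(x)(1-r)^2\le2\pi(y)z(x)\vartheta(r).
$$
Hence $-2\ip{p}{HY}\le4I\sup z$. Moreover, $\ip{p}{W\,AW}\le D\sup z$, and $\sup z_t\le C/t$ by Lemma 1. Now (\ref{jprime}) gives $tj'\le C(I+D)$. Finally, with an integration by parts,
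$$
\int_s^Tt|j'|\,dt=2\int_s^Tt(j')^+dt-\int_s^Ttj'\,dt\le C\int_s^T(I+D)\,dt+sj(s)+J(T).
$$
The second bound follows from (\ref{ID}) and $J(T)\to\infty$. $\Box$

\medskip

For a family started from a uniform point of $B$ define
$$
\beta(t)=\ip{g}{u_t}\quad(t\ge0),\qquad b(t)=\ip{g}{Y_t}\quad(t\ge s),
$$
and put both functions equal to zero at the other times. By (\ref{sub}), and by (\ref{super}) applied to $Y$,
\begin{equation}\label{bj}
\beta(2t)\le h(t)\quad(t\ge0),\qquad b(2t)\ge c\,j(t)\quad(t\ge s).
\end{equation}
We need to compare $\beta$ and $b$ for many families at once. No information on their number or their starting times is available, so the comparison must hold for all of them.

\medskip

{\bf Lemma 5.} {\it There is $C_1$ such that for each $s$ and $\varepsilon$ one can find $T\ge2s$ with the following property. For every finite or countable collection of times $r_i\ge0$,}
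\begin{equation}\label{cover}
\int_0^T1\wedge\sum_i\beta(t-r_i)\,dt\ \le\ C_1\int_0^{2T}1\wedge\sum_ib(t-r_i)\,dt .
\end{equation}

{\bf Proof.} Put $\delta=1/(2C_0)$ and $t_k=s(1+\delta)^k$, $k\ge0$. Let $j_k$ be the minimum of $j$ on $[t_k,t_{k+1}]$. By Lemma 4, for large $n$,
$$
\sum_{k<n}\delta t_kj_k\ge J(t_n)-\delta\int_s^{t_n}t|j'|\,dt\ge\frac12J(t_n).
$$
Let $Q_k=[2t_k,2t_{k+1})$ and $b_k=\inf_{Q_k}b$. By (\ref{bj}) and Lemma 4, for large $n$,
$$
\sum_{k<n}|Q_k|b_k\ge cJ(t_n),\qquad\int_0^{2t_n}\beta\,dt\le2C_0J(t_n).
$$
So for a suitable $C_2$ the numbers
$$
\Delta_n=C_2\sum_{k<n}|Q_k|b_k-\int_0^{2t_n}\beta\,dt
$$
tend to $+\infty$. Take the first $n$ with $\Delta_n>0$, and put $T=2t_n$. Then for every $\tau\in(0,T)$
\begin{equation}\label{tail}
\int_\tau^T\beta\,dt\le C_2\sum_{k<n:\ 2t_{k+1}>\tau}|Q_k|b_k .
\end{equation}
Indeed, this follows from $\Delta_n>0$ if $\tau<2s$, and from $\Delta_n>\Delta_l$ if $\tau\in Q_l$.

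In (\ref{cover}) we may discard the times $r_i>T$. Put
$$
\eta(t)=\sum_ib(t-r_i),\qquad E=\{t\in[0,2T]:\eta(t)>1\}.
$$
Let $E^*$ be the union of all open intervals in which $E$ has relative measure greater than $\delta/4$. The Hardy--Littlewood maximal inequality gives $|E^*|\le12|E|/\delta$.

Fix $i$, and suppose that $\tau\in(0,T)$ and $r_i+\tau\notin E^*$. For each $k$ in the sum (\ref{tail}), the interval $(r_i,r_i+2t_{k+1})$ contains $r_i+\tau$. Therefore
$$
|E\cap(r_i+Q_k)|\le\frac{\delta\,t_{k+1}}{2}\le\delta t_k=\frac{|Q_k|}{2}.
$$
Since $r_i+Q_k\subset[0,2T]$, it follows from (\ref{tail}) that
$$
\int_\tau^T\beta\,dt\le2C_2\int_{[0,2T]\setminus E}b(t-r_i)\,dt .
$$
Let $\tau$ tend to the infimum of its admissible values. We obtain
$$
\int_{[0,T]\setminus E^*}\beta(t-r_i)\,dt\le2C_2\int_{[0,2T]\setminus E}b(t-r_i)\,dt ;
$$
if there is no admissible $\tau$, the left side is zero. Summing over $i$, we see that the left side of (\ref{cover}) is at most
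$$
|E^*|+2C_2\int_{[0,2T]\setminus E}\eta\,dt\le\Big(\frac{12}{\delta}+2C_2\Big)\int_0^{2T}1\wedge\eta\,dt .\qquad\Box
$$

\medskip

We can now prove Theorem 1.II. Suppose that $\mu\ne\delta_\emptyset$ is invariant, and start the process from $\mu$. By (\ref{minor}) the family of any particle is present in $B'$ at time $1$ with positive probability. Hence $\mu(\gamma(B')>0)>0$.

We use a splitting as in \cite{Nu}. By (\ref{split}) the birth rate is the sum of $a_0\one_B(x)\one_{B'}(y)$ and a nonnegative remainder. Call a particle \emph{fresh} if it is born after time $0$ through the first term. Its position is uniform in $B$. A \emph{founder} is a fresh particle which does not descend from another fresh particle. Let $r_i$ be the birth times of the founders. They are determined by the process in which fresh births are recorded but produce no particle. So, given all the $r_i$, the families of the founders are independent, and each starts from a point with the law $g\,dx$.

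Let $t\ge1$. With probability $\mu(\gamma(B')>0)$ there is a particle in $B'$ at time $t-1$. Such a particle has, with probability at least $c$, a fresh child alive at time $t$. This child lies in $B$ and belongs to the family of a founder. Thus there is $c_\mu>0$ with
$$
\E\Big[1\wedge\sum_i\beta(t-r_i)\Big]\ge c_\mu,\qquad t\ge1 .
$$
Take expectations in (\ref{cover}). Since $T\ge2$, there is $t\in[s,2T]$ such that
\begin{equation}\label{goodt}
\E\Big[1\wedge\sum_ib(t-r_i)\Big]\ge4\alpha_\mu,\qquad\text{where }\ \alpha_\mu=\frac{c_\mu}{16C_1}.
\end{equation}

Colour each of the ancestors counted by $Z_t(s)$ independently with probability $\varepsilon$. Call the family of a founder \emph{good} if it contains two of these ancestors or a coloured one. Given the $r_i$, the families are good independently with probabilities $b(t-r_i)$. As $1-e^{-x}\ge(1\wedge x)/2$, (\ref{goodt}) shows that some family is good with probability at least $2\alpha_\mu$. Two particles of one family have the same ancestor at time $0$. Also $Z_t(s)\le\gamma_t(B)$, and $\gamma_t$ has the law $\mu$. Therefore
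$$
\PP\big(Z_t(s)>Z_t(t)\big)+\int_\Gamma1\wedge\varepsilon\gamma(B)\,\mu(d\gamma)\ge2\alpha_\mu .
$$
The number $\alpha_\mu$ does not depend on $s$ or $\varepsilon$, and $\gamma(B)$ is finite. We choose $\varepsilon$ so small that the integral is at most $\alpha_\mu$. We conclude that for every $s\ge1$ there is $t(s)>s$ with
\begin{equation}\label{merge}
\PP\big(Z_{t(s)}(s)>Z_{t(s)}(t(s))\big)\ge\alpha_\mu .
\end{equation}

Put $s_0=1$ and $s_{k+1}=t(s_k)$, and observe the process at time $s_n$. For $k<n$ the configuration at time $s_n-s_{k+1}$ has the law $\mu$. So (\ref{merge}) and the Markov property give
$$
\PP\big(Z_{s_n}(s_k)>Z_{s_n}(s_{k+1})\big)\ge\alpha_\mu,\qquad k=0,\dots,n-1 .
$$
The function $Z_{s_n}(\cdot)$ is nonincreasing and integer valued, and it starts from $\gamma_{s_n}(B)$. Hence at most $n\wedge\gamma_{s_n}(B)$ of these $n$ events occur, and
$$
\alpha_\mu\le\int_\Gamma1\wedge\frac{\gamma(B)}{n}\,\mu(d\gamma).
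$$
The right side tends to $0$ as $n\to\infty$. This contradiction completes the proof of Theorem 1.

\section{Concluding remarks and the proof of Theorem 2.II.}

{\bf Remark 1. Comparison of models.} {\it Let two models on the same measure space satisfy (A1)--(A3), with kernels $a_1\le Ca_2$. If the first has a nontrivial invariant measure, then so does the second.}

Indeed, $R(\infty)=\sup\{2\ip{g}{\varphi}-\ip{\varphi}{H\varphi}:\varphi\in L^2,\ \varphi\ge0\}$, so the claim follows from (\ref{form}) and Theorem 1.

For example, let $M=\mathbb R^d\times S$ as in \cite{KPZ}, with any $d\ge1$, and let $\tau$ be the projection on $\mathbb R^d$. Let $\alpha$ be an even, bounded, continuous probability density. Consider any model satisfying (A1)--(A3) in which $a(x,y)$ lies between two positive multiples of $\alpha(\tau(x)-\tau(y))$. Mutation and mortality may vary in space with no periodicity or stationarity. Comparing with the kernel $\alpha(\tau(x)-\tau(y))$ and taking the Fourier transform, we find that a nontrivial invariant measure exists if and only if
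$$
\int_{|p|\le1}\frac{dp}{1-\hat\alpha(p)}<\infty .
$$

{\bf Remark 2. One walk or two.} {\it The uniform condition of \cite{PZ1,PZ2} is not necessary for the existence of a nontrivial invariant measure, and almost sure separation of two walks is not sufficient.}

The lattice $\mathbb Z^3$ with a half-line attached is transient, so the Corollary gives invariant measures. Its Green function is unbounded along the half-line, so the uniform condition fails. On the comb lattice two independent simple random walks meet only finitely often \cite{KP}. The comb is recurrent, so the model has no nontrivial invariant measure there.

\medskip

{\bf Remark 3. Scope.} {\it Symmetry of the kernel cannot be dropped in Theorem 1.I.}

A homogeneous finite range walk on the line with nonzero drift is transient, but the Poisson population of constant density dies out locally \cite{K}. We also note that Theorem 1 does not classify the invariant measures in the transient case.

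\medskip

{\bf The proof of Theorem 2.II.} Let $M=\{0,1,2,\dots\}$, $B=\{0\}$ and $m=q=1$. Put
$$
c_*=\frac{e^{-4}}{30},\qquad\kappa=\frac{c_*}{96},\qquad l_n=\lceil\kappa n\rceil,\qquad\omega_n=2^{-n-1}.
$$
Divide the positive integers into consecutive blocks of lengths $l_1,l_2,\dots$, and define symmetric conductances $c_{ik}$ as follows. Consecutive vertices of block $n$ are joined with conductance $l_n\omega_n$. Each vertex of this block is joined to $0$ with conductance $\omega_n/l_n$, and for the first vertex we add $\omega_n$ to this value. There are no other edges. With $c_i=\sum_kc_{ik}$ we have $c_0=1$, and $l_n\omega_n\le c_i\le4l_n\omega_n$ in block $n$.

Give the vertex $0$ the measure $N_0=1$ and the vertex $i\ge1$ the measure $N_i=c_iT_i$. The times $T_i$ will be chosen below, subject to $T_1\ge2$, $T_{i+1}\ge3T_i$ and $N_i\ge1$. Put
$$
a(i,k)=\frac{c_{ik}}{N_iN_k}\quad(i\ne k),\qquad a(i,i)=\frac1{N_i}\Big(1-\frac{c_i}{N_i}\Big).
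$$
Then (A1)--(A3) hold, and the ancestral walk jumps from $i$ to $k\ne i$ with the rate $c_{ik}/N_i$.

1) {\it Choice of the times.} Let $i$ belong to block $n$, and let $\tau_i$ be the hitting time of $\{i,i+1,\dots\}$ for the walk started at $0$. An excursion from $0$ reaches this set with probability at most $\sum_{k\ge n}2\omega_k=4\omega_n$. The probability that it enters the set at $i$ is the effective conductance between $0$ and $i$ in the network on $\{0,\dots,i\}$. This is at least $\omega_n/2$, as one sees from the path through the first vertex of the block. Hence $X_{\tau_i}=i$ with probability at least $1/8$, and the mean time spent at $0$ before $\tau_i$ is at least $1/(4\omega_n)=2^{n-1}$.

The walk stopped at $\tau_i$ depends only on $T_1,\dots,T_{i-1}$. So we can choose $T_i$ inductively so large that $\PP(\tau_i\le T_i,\ X_{\tau_i}=i)\ge1/10$ and the mean time spent at $0$ before $\tau_i\wedge T_i$ is at least $2^{n-2}$. The walk leaves $i$ with the rate $1/T_i$. Thus
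\begin{equation}\label{ex1}
R(T_i)\ge2^{n-2},\qquad\PP(X_r=i)\ge\frac{e^{-2}}{10}\quad\text{for }\ T_i\le r\le2T_i .
\end{equation}
In particular, the walk is recurrent.

2) {\it A lower bound on $u_t(i)$.} Put $v(t)=\int_0^tu_r(0)\,dr$ and $z(t)=u_t(i)$. By (\ref{u}),
$$
z'\ge-\frac{z}{T_i}-z^2+(1-z)\frac{u_t(0)}{4l_n^2T_i}.
$$
So whenever $z\le1/T_i$ we have $z'\ge-2z/T_i+u_t(0)/(8l_n^2T_i)$. Considering whether or not $z$ reaches the level $1/T_i$ before time $t$, we get
\begin{equation}\label{ex2}
u_t(i)\ge\frac{e^{-2}}{T_i}\Big(1\wedge\frac{v(t)}{8l_n^2}\Big),\qquad t\le T_i .
\end{equation}

3) {\it Growth of $v$.} The proof of Lemma 1 now gives $Au_t\le1/(1+t)$, so (\ref{super}) holds with the exponent $1$. Hence $u_{T_i+r}\ge\frac13P_ru_{T_i}$ for $r\le2T_i$. By (\ref{ex1}) and (\ref{ex2}),
$$
v(3T_i)-v(2T_i)\ge c_*\Big(1\wedge\frac{v(T_i)}{8l_n^2}\Big).
$$
Let $\sigma_n$ be the time $T_i$ of the first vertex of block $n$, and let $v_n=v(\sigma_n)$. Summing over the block, we obtain
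$$
v_{n+1}\ge v_n+c_*l_n\Big(1\wedge\frac{v_n}{8l_n^2}\Big).
$$
For $n\ge n_0=\lceil1/\kappa\rceil$ we have $\kappa n\le l_n\le2\kappa n$. Put $\lambda=\min(\kappa^2,v_{n_0}/n_0^2)>0$. If $v_n\ge\lambda n^2$, then
$$
v_{n+1}\ge\lambda n^2+\frac{c_*\lambda n}{32\kappa}=\lambda(n^2+3n)\ge\lambda(n+1)^2 .
$$
So $v_n\ge\lambda n^2$ for all $n\ge n_0$.

Finally, we apply (\ref{ex2}) at time $\sigma_n$ to all vertices of block $n$:
$$
\Lambda(\sigma_n)\ge\sum_{i\ \mathrm{in\ block}\ n}N_i\,u_{\sigma_n}(i)\ge c\,l_n^2\,\omega_n\ge c\,n^22^{-n}.
$$
By (\ref{ex1}), $R(\sigma_n)\ge2^{n-2}$, and the function $x^{-1}\log^2(2+x)$ decreases for large $x$. Therefore, for large $n$,
$$
\PP\big(\gamma_{\sigma_n}(B)>0\big)=1-e^{-\varrho\Lambda(\sigma_n)}\ge c\,\frac{\log^2(2+R(\sigma_n))}{R(\sigma_n)} .
$$
This completes the proof of Theorem 2.

\end{document}
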